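# Abelian almost 3-contact, hypercomplex and Sasakian Lie algebras in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrada and Dileo classified the Lie algebras with an abelian almost 3-contact structure in dimension 7, and those with an abelian Sasakian structure in dimension 5. We prove a structure theorem for the first class in every dimension, which reduces its classification to the nilpotent case. We also show that every Lie algebra with an abelian hypercomplex structure is the direct product of a nilpotent algebra and an affine algebra $\mathfrak{aff}(A)$. In dimension 11, exactly twenty non-nilpotent Lie algebras admit an abelian almost 3-contact structure, and the nilpotent ones form three explicit families. Finally, we classify the abelian Sasakian Lie algebras in every dimension.

## 1. Introduction

### Definitions

Algebras are finite-dimensional, and real unless stated otherwise. An almost contact structure $(\varphi,\xi,\eta)$ on a Lie algebra $\mathfrak g$ is *abelian* [AD] if $\operatorname{ad}_\xi$ commutes with $\varphi$ and $[\varphi X,\varphi Y]=[X,Y]$ on $\ker\eta$. An almost 3-contact structure $(\varphi_i,\xi_i,\eta_i)_{i=1,2,3}$ is abelian if its three members are. We then call $\mathfrak g$ an *A3C algebra*.

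Call a skew-symmetric real bilinear map $\omega$ on a left $\mathbb H$-module *invariant* if $\omega(qX,Y)=\omega(X,\bar qY)$ for all $q\in\mathbb H$. A Lie algebra with an abelian hypercomplex structure is an $\mathbb H$-module with an invariant Lie bracket. We call it an *AH algebra*.

An A3C algebra splits as a vector space into $\mathfrak v=\langle\xi_1,\xi_2,\xi_3\rangle$ and $\mathfrak h=\bigcap\ker\eta_i$. The $\varphi_i$ make $\mathfrak h$ a left $\mathbb H$-module, possibly zero. Put $\xi_a=\sum a_i\xi_i$ for $a\in\operatorname{Im}\mathbb H$. By [AD, §4.1], there are $\delta\in\mathbb R$, $Z\in\mathfrak h$ and an $\mathbb H$-linear map $\psi:\mathfrak h\to\mathfrak h$ such that
$$
[\xi_a,\xi_b]=2\delta\,\xi_{a\times b}-(a\times b)Z,\qquad [\xi_a,X]=-a\psi X,\qquad [qX,Y]=[X,\bar qY] \tag{1}
$$
for $X,Y\in\mathfrak h$. Conversely, substitution in the definition shows that any Lie bracket of the form (1) makes the structure abelian.

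We extend $\psi$ by zero on $\mathfrak v$. Call the structure *extendable* if $\delta=0$, $Z=0$ and $[\mathfrak h,\psi\mathfrak h]=0$. In that case $\psi$ is a derivation (§2).

### Previous results

Andrada and Dileo classified the 7-dimensional A3C algebras [AD, Theorem 5.4]. In higher dimensions they described the cases where $\psi$ is zero or invertible. They also classified abelian Sasakian Lie algebras in dimensions 3 and 5, and described those with central $\xi$. I know of no later extension of these classifications.

AH algebras were classified in dimension 4 by Barberis [B], where only $\mathbb R^4$ and $\mathfrak{aff}(\mathbb C)$ occur. Dotti and Fino [DF] treated the nilpotent ones in dimension 8. For a single abelian complex structure $J$, Fusi and Gentili [FG] recently obtained a semidirect decomposition into a sum of copies of $\mathfrak{aff}(\mathbb R)$ and $\mathfrak{aff}(\mathbb C)$ and a $J$-solvable radical. That radical need not be nilpotent.

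Centreless Sasakian Lie algebras have been characterised when $\operatorname{ad}_\xi$ has rank 2 or corank 1 [ACN]; see also [AN].

### New results

We use two constructions.

* For a commutative associative algebra $A$, let $\mathfrak{aff}(A)=JA\oplus A$, where both summands are abelian copies of $A$ and $[Jx,y]=xy$. If $A$ is a complex algebra, then $J$ and $x+Jy\mapsto ix-J(iy)$ make $\mathfrak{aff}(A)$ an AH algebra [BD]. Call $A$ *admissible* if it is a unital commutative associative complex algebra, or zero.
* Let $\mathfrak n$ be an AH algebra and $\omega:\mathbb H^p\times\mathbb H^p\to\mathfrak z(\mathfrak n)$ an invariant map. Define the Lie algebra
$$\mathfrak l(p,\mathfrak n,\omega)=\mathfrak{sp}(1)\oplus\mathbb H^p\oplus\mathfrak n .$$
Here $\mathfrak{sp}(1)=\operatorname{Im}\mathbb H$ acts on $\mathbb H^p$ by left multiplication, the bracket on $\mathbb H^p$ is $\omega$, and the ideal $\mathfrak n$ commutes with the other two summands.

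**Theorem A.** *A Lie algebra admits an abelian almost 3-contact structure if and only if it is isomorphic to one of the following, with $A$ admissible:*

1. *$\mathfrak{aff}(A)\times\mathfrak l(p,\mathfrak n,\omega)$, where $p\ge0$ and $\mathfrak n$ is a nilpotent AH algebra;*
2. *$\mathfrak{aff}(A)\times\mathfrak g_0$, where $\mathfrak g_0$ is a nilpotent A3C algebra;*
3. *$\mathfrak{aff}(A)\ltimes\mathfrak g_0$, where $\mathfrak g_0$ is a nilpotent extendable A3C algebra with $\psi\ne0$, and $x\in\mathfrak{aff}(A)$ acts as $\chi(x)\psi$ for a nonzero Lie algebra homomorphism $\chi:\mathfrak{aff}(A)\to\mathbb R$.*

*Case 1 occurs exactly when $\delta\neq0$. The Lie algebra determines $A$ as a real algebra.*

For $\delta\ne0$, Proposition 5 also determines all the structures. The main tool for Theorem A is the next result. The *hypercentre* of a Lie algebra is the last term of its upper central series.

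**Theorem B.** *Every AH algebra is, as a Lie algebra, a direct product $\mathfrak{aff}(A)\times\mathfrak n$. Here $A$ is admissible, and $\mathfrak n$ is the hypercentre, which is a nilpotent AH subalgebra.*

**Corollary.** *Every unimodular AH algebra is nilpotent. Every unimodular A3C algebra is nilpotent or isomorphic to some $\mathfrak l(p,\mathfrak n,\omega)$ with $\mathfrak n$ nilpotent. A compact solvmanifold $\Gamma\backslash G$ with an invariant structure of either kind is a nilmanifold.*

Indeed, $\operatorname{tr}\operatorname{ad}_{J1}=\dim_{\mathbb R}A$ in all cases, and a group with a lattice is unimodular [M, Lemma 6.2].

For $0\le r\le3$, let $\mathfrak q_r=\mathbb H\oplus\mathbb R^r$, where $\mathbb R^r$ is central and $[x,y]$ consists of the first $r$ imaginary components of $\bar xy$. Let $\mathfrak f$ be the free 2-step nilpotent Lie algebra on three generators. For a real linear map $\beta:\operatorname{Im}\mathbb H\to\mathbb H$, put
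$$
c_\beta=\sum_{u=i,j,k}u\,\beta(u),\qquad W_\beta=\operatorname{span}_{\mathbb R}\{c_\beta,\ uc_\beta+2\beta(u): u=i,j,k\}.
$$

**Theorem C.** *In dimension 11, exactly twenty non-nilpotent Lie algebras admit an abelian almost 3-contact structure. Let $0\le r\le3$ and $A\in\{\mathbb C\times\mathbb C,\ \mathbb C[t]/(t^2)\}$. The thirteen non-solvable ones are*
$$
\mathfrak{sp}(1)\times\mathfrak q_r\times\mathbb R^{4-r},\qquad(\mathfrak{sp}(1)\ltimes\mathfrak q_r)\times\mathbb R^{4-r},\qquad\mathfrak{sp}(1)\ltimes\mathbb H^2,
$$
$$
\mathfrak{aff}(\mathbb C)\times\mathfrak{sp}(1)\times\mathbb R^4,\qquad\mathfrak{aff}(\mathbb C)\times(\mathfrak{sp}(1)\ltimes\mathbb H),\qquad\mathfrak{aff}(A)\times\mathfrak{sp}(1).
$$
*The seven solvable ones are*
$$
\mathfrak{aff}(\mathbb C)\times\mathfrak q_r\times\mathbb R^{3-r},\qquad\mathfrak{aff}(\mathbb C)\times\mathfrak f\times\mathbb R,\qquad\mathfrak{aff}(A)\times\mathbb R^3.
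$$

*The nilpotent 11-dimensional A3C algebras are exactly the following, with $\mathfrak h=\mathbb He\oplus\mathbb Hf$ and all unlisted brackets zero. The maps $\theta,\nu:\operatorname{Im}\mathbb H\to\mathfrak v$, $\mu:\mathbb H\to\mathfrak v$ and $\beta:\operatorname{Im}\mathbb H\to\mathbb H$ are real linear.*

* **(N1)** $[xe,ye]=\theta(\operatorname{Im}\bar xy)$, $\ [xe,yf]=\mu(\bar xy)$, $\ [xf,yf]=\nu(\operatorname{Im}\bar xy)$.
* **(N2)** $[xe,ye]=\beta(\operatorname{Im}\bar xy)f+\theta(\operatorname{Im}\bar xy)$, $\ [xe,yf]=\mu(\bar xy)$, *where $\beta\ne0$ and $\mu(W_\beta)=0$.*
* **(N3)** $[xe,ye]=\beta(\operatorname{Im}\bar xy)f$, $\ [\xi_a,xe]=-\varepsilon axf$, $\ [\xi_a,\xi_b]=-(a\times b)zf$, *where $\varepsilon\in\{0,1\}$ and $z\in\mathbb H$ are not both zero.*

*They include uncountably many non-isomorphic Lie algebras.*

Let $\mathfrak{heis}_{2m+1}=\mathbb C^m\oplus\mathbb R$ be the Heisenberg algebra, with $\mathfrak{heis}_1=\mathbb R$. For $n\ge2$, let $\mathfrak d_n=\mathbb R^2\ltimes\mathfrak{heis}_{2n-1}$, where the two generators act by $(z,t)\mapsto(z,2t)$ and $(z,t)\mapsto(iz,0)$.

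**Theorem D.** *A Lie algebra of dimension $2n+1\ge5$ admits an abelian Sasakian structure if and only if it is isomorphic to one of the $n+2$ algebras*
$$
\mathfrak{aff}(\mathbb R)^k\times\mathfrak{heis}_{2(n-k)+1}\quad(0\le k\le n),\qquad\mathfrak d_n .
$$
*The isomorphism classes of such structures on $\mathfrak d_n$ are parametrised by $\lambda>0$, where $\pm i\lambda$ are the nonzero eigenvalues of $\operatorname{ad}_\xi$.*

We do not classify the nilpotent factors of Theorems A and B in general. The families (N1)–(N3) are exhaustive, but different parameters can give isomorphic algebras.

The idea of encoding abelian structures by commutative associative products comes from [BD, AS, ABD]. We use the standard fact that a commutative associative algebra is a direct product of local unital algebras and a nilpotent algebra.

## 2. Consequences of the Jacobi identity

Let $\mathfrak g$ be an A3C algebra. The space
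$$K=\mathfrak h\cap\mathfrak z(\mathfrak g)=\{X\in\mathfrak h:\psi X=0,\ [X,\mathfrak h]=0\}$$
is an $\mathbb H$-submodule.

**Lemma 1.** *Let $X,Y,W\in\mathfrak h$.*

* (a) $\psi Z=0$ *and* $[Z,X]=2(\psi^2+\delta\psi)X$.
* (b) $[\mathfrak v,[\mathfrak h,\mathfrak h]]=0$ *and* $[\psi X,Y]=[X,\psi Y]$.
* (c) $\psi^2(\psi+\delta)=0$.
* (d) *If $\xi_c+W$ commutes with $\mathfrak v$, then $\psi W=0$. If moreover $c\neq0$, then $\delta=0$ and $Z=0$. In particular, $\psi[\mathfrak h,\mathfrak h]=0$.*
* (e) $[\mathfrak h,\psi\mathfrak h]\subset K$.

*Proof.* Part (a) is proved in [AD, §4.1].

(b) The Jacobi identity gives
$$[\xi_a,[X,Y]]=-[a\psi X,Y]-[X,a\psi Y].$$
Replace $X,Y$ by $bX,bY$, where $b$ is a unit imaginary quaternion orthogonal to $a$. The left side is unchanged. The right side changes sign, because $ab=-ba$. So both sides vanish. The vanishing of the right side says $[\psi X,aY]=[X,\psi aY]$.

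(c) We have $2\psi^2(\psi+\delta)X=[Z,\psi X]=[\psi Z,X]=0$.

(d) For every $a$,
$$2\delta\xi_{a\times c}-(a\times c)Z-a\psi W=0.$$
Choosing $a\ne0$ with $a\times c=0$ gives $\psi W=0$. If $c\neq0$, choosing $a\times c\ne0$ then gives $\delta=0$ and $Z=0$.

(e) Let $\xi_c+W\in[\mathfrak h,\mathfrak h]$. By (a), (b) and (d), $\psi W=0$, and either $c=0$ or $\psi^2=0$. Hence
$$[\xi_c+W,\psi U]=-c\psi^2U+[\psi W,U]=0\qquad(U\in\mathfrak h).$$
By the Jacobi identity, $[X,[Y,\psi U]]$ is therefore symmetric in $X,Y$. By (b) it is skew in $Y,U$. A trilinear map with these two symmetries is zero. Together with (b), this shows that $[\mathfrak h,\psi\mathfrak h]$ is central.

Suppose it contains an element $\xi_c+W$ with $c\ne0$. Then $[W,X]=c\psi X$ and $\psi W=0$, so $U=cW/|c|^2$ satisfies $\operatorname{ad}_U=\psi$. Thus $\psi$ is a derivation, and
$$0=\psi[X,Y]=2[X,\psi Y]. \tag{2}$$
So $[\mathfrak h,\psi\mathfrak h]=0$, a contradiction. ∎

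Suppose $\mathfrak g$ is extendable. Then $\psi^2=0$ by (a). Thus $\psi$ kills $[\mathfrak g,\mathfrak g]$ and has central image, so it is a derivation. Form
$$\widehat{\mathfrak g}=\mathbb R\xi_0\ltimes_\psi\mathfrak g,$$
and regard it as the $\mathbb H$-module $\mathbb H\xi_0\oplus\mathfrak h$, with $a\xi_0=\xi_a$. The subspace $\mathbb H\xi_0$ is abelian and $[q\xi_0,X]=\bar q\psi X$. Hence $\widehat{\mathfrak g}$ is an AH algebra.

## 3. Proof of Theorem B

**Proposition 2.** *A centreless AH algebra $\mathfrak s$ has the form $JA\oplus A=\mathfrak{aff}(A)$, where $A$ is admissible and $J$ is the action of a unit imaginary quaternion.*

*Proof. Step 1: a family of products.* Since $\mathbb H\otimes\mathbb C\cong M_2(\mathbb C)$, we can write $\mathfrak s_{\mathbb C}=E\otimes\mathbb C^2$, with $\mathbb H$ acting on the second factor. The only $\mathfrak{sl}_2(\mathbb C)$-invariant bilinear form on $\mathbb C^2$ is the determinant, up to scale. So invariance of the bracket means
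$$[x\otimes h,y\otimes h']=\det(h,h')\,S(x,y)$$
for a symmetric bilinear map $S:E\times E\to\mathfrak s_{\mathbb C}$.

For $h\in\mathbb C^2$, define $\pi_h:\mathfrak s_{\mathbb C}\to E$ by $\pi_h(y\otimes h')=\det(h,h')y$, and put $x\circ_hy=\pi_hS(x,y)$. As $E\otimes h$ is abelian, $[z\otimes h,[x\otimes h,y\otimes h']]$ is symmetric in $z,x$. Therefore
$$S(z,x\circ_hy)\ \text{ is totally symmetric in }x,y,z. \tag{3}$$
Applying $\pi_{h'}$ gives
$$z\circ_{h'}(x\circ_hy)=(z\circ_hx)\circ_{h'}y. \tag{4}$$
In particular, each $\circ_h$ is commutative and associative.

*Step 2: $\circ_h$ is unital for all $h$ in a nonempty Zariski open set.* We prove this for every centreless complex Lie algebra of the above form, by induction on $\dim E$. Assume $E\ne0$.

Suppose all the products are nilpotent. By (4), the span of all their multiplication operators is closed under composition. Its elements have trace zero, as do their powers, so they are nilpotent. By Engel's theorem they have a common null vector $y\ne0$. Then $y\otimes\mathbb C^2$ is central, which is impossible.

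So some $\circ_h$ has an idempotent $e\neq0$. Let $E=E_1\oplus E_0$ be the eigenspace decomposition of multiplication by $e$. For $x\in E_1$ and $y\in E_0$, (3) gives
$$S(y,x)=S(y,e\circ_hx)=S(x,e\circ_hy)=0.$$
Thus $E_1\otimes\mathbb C^2$ and $E_0\otimes\mathbb C^2$ commute. Since the centre is trivial, each is the centraliser of the other. Both are therefore centreless ideals.

If $E_0\ne0$, we conclude by induction. If $E_0=0$, the map $x\mapsto e\circ_{h'}x$ is invertible for $h'$ in a Zariski neighbourhood of $h$. For such $h'$, the solution $u$ of $e\circ_{h'}u=e$ is a unit for $\circ_{h'}$.

*Step 3: the algebra $A$.* Fix $h\neq0$ such that $\circ_h$ has a unit $u$, and let $A=[\mathfrak s,\mathfrak s]$. By (3), $S(x,y)=S(u,x\circ_hy)$, so $A_{\mathbb C}=S(u,E)$. Since $\pi_hS(u,x)=x$, this space is a complement to $\ker\pi_h=E\otimes h$.

Now $E\otimes h$ is the $i$-eigenspace of some unit imaginary quaternion $J$. Hence $A\cap JA=0$ and $\mathfrak s=JA\oplus A$.

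A Lie algebra with an abelian complex structure is 2-step solvable [P]. So $A$ is abelian, and hence so is $JA$. The product $xy=[Jx,y]$ on $A$ is commutative by invariance. It is associative because the operators $\operatorname{ad}_{Jx}$ commute. Since $A^2=[\mathfrak s,\mathfrak s]=A$, it has a unit $1$.

*Step 4: $A$ is a complex algebra.* Let $J'$ be a unit imaginary quaternion orthogonal to $J$. Write $J'x=Px+JQx$ for $x\in A$, with $P,Q\in\operatorname{End}A$. The expressions
$$[J'x,y]=(Qx)y,\qquad[JJ'x,y]=(Px)y$$
are symmetric in $x,y$. So $P$ and $Q$ are the multiplications by $p=P1$ and $q=Q1$. Then
$$-1=J'(J'1)=p^2+q^2.$$
Thus no local factor of $A$ has residue field $\mathbb R$. Each has residue field $\mathbb C$, and by Hensel's lemma it contains a square root of $-1$. ∎

**Lemma 3.** *Let $\omega$ be an invariant 2-cocycle on a centreless AH algebra, with values in a trivial module. Then $\omega(X,Y)=F([X,Y])$ for a linear map $F$.*

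*Proof.* Use Proposition 2, and let $x,y\in A$. The cocycle identity on $(J1,x,y)$ gives $2\omega(x,y)=0$. By invariance, $\omega(Jx,Jy)=0$ too. The cocycle identity on $(J1,Jx,y)$ gives $\omega(Jx,y)=\omega(J1,xy)$. Take $F=\omega(J1,\cdot)$. ∎

**Lemma 4.** *Let $\mathfrak k$ be an ideal of a Lie algebra $\mathfrak g$ such that $\mathfrak g/\mathfrak k$ is a centreless AH algebra. Let $M\subset\mathfrak g$ be a subspace commuting with $\mathfrak k$. Suppose $M$ is an $\mathbb H$-module, the bracket $M\times M\to\mathfrak g$ is invariant, and $M\to\mathfrak g/\mathfrak k$ is $\mathbb H$-linear and onto. Then $\mathfrak g=\mathfrak a\times\mathfrak k$ for an ideal $\mathfrak a\cong\mathfrak g/\mathfrak k$.*

*Proof.* Choose an $\mathbb H$-linear section $\sigma:\mathfrak g/\mathfrak k\to M$, and put
$$\omega(X,Y)=[\sigma X,\sigma Y]-\sigma[X,Y].$$
This takes values in $\mathfrak z(\mathfrak k)$, which is central in $\mathfrak g=M+\mathfrak k$. So $\omega$ is an invariant cocycle. With $F$ as in Lemma 3, $\sigma+F$ is a homomorphic section whose image commutes with $\mathfrak k$. ∎

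Write $\mathfrak g^\infty$ for the last term of the lower central series of $\mathfrak g$. It commutes with the hypercentre, because the $k$-th terms of the lower and upper central series commute. For unital $A$ we have $\mathfrak{aff}(A)^\infty=A$.

*Proof of Theorem B.* The centre of an AH algebra $\mathfrak s$ is an $\mathbb H$-submodule. By induction, so is the hypercentre $\mathfrak n$. The quotient $\mathfrak s/\mathfrak n$ is centreless, so it equals $JA\oplus A$ by Proposition 2.

The ideal $\mathfrak s^\infty$ commutes with $\mathfrak n$ and projects onto $A$. Its $\mathbb H$-span $M$ therefore commutes with $\mathfrak n$ and projects onto $\mathfrak s/\mathfrak n$. Apply Lemma 4. ∎

## 4. Proof of Theorem A

### The case $\delta\ne0$

**Proposition 5.** *Up to isomorphism of structures, the A3C algebras with $\delta\ne0$ are exactly the algebras $\mathfrak l(p,\mathfrak n,\omega)$ with*
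$$\mathfrak h=\mathbb H^p\oplus\mathfrak n,\qquad\xi_a=\delta a+\frac{aZ}{2\delta}.$$
*Here $\mathfrak n$ is any AH algebra, and $Z\in\mathfrak n$ is any element such that $\operatorname{ad}_Z$ is $\mathbb H$-linear on $\mathfrak n$.*

*Proof.* By Lemma 1(c), $\mathfrak h=\mathfrak p\oplus\mathfrak n$, where $\mathfrak p=\ker(\psi+\delta)\cong\mathbb H^p$ and $\mathfrak n=\mathfrak h\cap\ker\psi^2$. By (a), (b) and (d), $\mathfrak n$ contains $Z$ and $[\mathfrak h,\mathfrak h]$, and $\operatorname{ad}_Z$ is $\mathbb H$-linear on it. For $X\in\mathfrak p$ and $Y\in\mathfrak n$,
$$\delta^2[X,Y]=[\psi^2X,Y]=[X,\psi^2Y]=0.$$
Since $\mathfrak p\subset\psi\mathfrak h$, part (e) gives $[\mathfrak p,\mathfrak p]\subset\mathfrak z(\mathfrak n)$.

Put $s_a=\xi_a-aZ/(2\delta)$. By (a), $\mathbb HZ$ commutes with itself and with $\mathfrak v$. Using (1) and (a), we find
$$[s_a,s_b]=2\delta s_{a\times b},\qquad[s_a,X]=-a\psi X+\delta^{-1}a(\psi^2+\delta\psi)X=\delta^{-1}a\psi^2X .$$
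So $a\mapsto s_a/\delta$ embeds $\mathfrak{sp}(1)$, which acts by left multiplication on $\mathfrak p$ and trivially on $\mathfrak n$. This is the stated form.

Conversely, given such data, $[aZ,bZ]=\bar ab[Z,Z]=0$. Then (1) holds with $\psi=-\delta$ on $\mathbb H^p$ and $\psi=\operatorname{ad}_Z/(2\delta)$ on $\mathfrak n$. ∎

Let $\mathfrak g$ be an A3C algebra with $\delta\neq0$. Then $\mathfrak h$ is an ideal and an AH algebra. Let $\mathfrak h_0$ be its hypercentre. It contains $\psi\mathfrak h$ by Lemma 1(e), and hence $Z$ by (a). So $\mathfrak g_0=\mathfrak v\oplus\mathfrak h_0$ is an ideal of $\mathfrak g$ and an A3C algebra, and $\mathfrak g/\mathfrak g_0=\mathfrak h/\mathfrak h_0=\mathfrak{aff}(A)$.

The $\mathbb H$-span $M$ of $\mathfrak h^\infty$ projects onto this quotient and commutes with $\mathfrak h_0$. It lies in $\ker\psi$, so it also commutes with $\mathfrak v$. Lemma 4 gives $\mathfrak g\cong\mathfrak{aff}(A)\times\mathfrak g_0$. Since $\mathfrak h_0$ is nilpotent, Proposition 5 applied to $\mathfrak g_0$ gives case 1.

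### The case $\delta=0$

Now $\psi^3=0$. By Lemma 1, bracketing with $\mathfrak g$ sends each term of the chain
$$0\subset K\subset K+\psi^2\mathfrak h\subset K+\psi\mathfrak h+\mathbb HZ\subset I:=K+\psi\mathfrak h+\mathbb HZ+\mathfrak v$$
into the preceding one. So $I$ is an ideal contained in the hypercentre $\mathfrak g_0$ of $\mathfrak g$.

The quotient $\mathfrak g/I$ is an AH algebra with hypercentre $\mathfrak g_0/I$. Hence $\mathfrak g_0=\mathfrak v\oplus\mathfrak h_0$, where $\mathfrak h_0$ is an $\mathbb H$-submodule containing $\psi\mathfrak h$ and $Z$. Thus $\mathfrak g_0$ is a nilpotent A3C algebra, and $\mathfrak g/\mathfrak g_0=\mathfrak{aff}(A)$ by Proposition 2.

The ideal $\mathfrak g^\infty$ commutes with $\mathfrak g_0$ and projects onto $A$. Let $M$ be the $\mathbb H$-span of the $\mathfrak h$-components of its elements. Then $\mathfrak h=\mathfrak h_0+M$, and $\psi M=0$ by Lemma 1(d).

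If $\mathfrak g^\infty\subset\mathfrak h$, then $M$ commutes with $\mathfrak g_0$, and Lemma 4 gives case 2.

Otherwise, take $\xi_c+W\in\mathfrak g^\infty$ with $c\ne0$. By Lemma 1(d), $Z=0$. The element $cW/|c|^2$ acts on $\mathfrak g_0$ as $\psi$, so the computation (2) gives $[\mathfrak h_0,\psi\mathfrak h_0]=0$. Since $\mathfrak h=\mathfrak h_0+M$ and $\psi M=0$, Lemma 1(b) gives $[\mathfrak h,\psi\mathfrak h]=0$. So $\mathfrak g$ and $\mathfrak g_0$ are extendable.

In $\widehat{\mathfrak g}$ the subspace $\psi\mathfrak h$ is central, and $\xi_0$ is central modulo $\psi\mathfrak h$. So the hypercentre of $\widehat{\mathfrak g}$ is $\widehat{\mathfrak g}_0=\mathbb R\xi_0\oplus\mathfrak g_0$. By Theorem B,
$$\widehat{\mathfrak g}=\mathfrak a\times\widehat{\mathfrak g}_0,\qquad\mathfrak a\cong\mathfrak{aff}(A).$$

Define $\chi:\mathfrak a\to\mathbb R$ by requiring $x+\chi(x)\xi_0\in\mathfrak g$. It vanishes on $[\mathfrak a,\mathfrak a]$, because $[\widehat{\mathfrak g},\widehat{\mathfrak g}]\subset\mathfrak g$. The map $x\mapsto x+\chi(x)\xi_0$ therefore embeds $\mathfrak a$ in $\mathfrak g$ as a subalgebra complementary to $\mathfrak g_0$, acting on it by $\chi(x)\psi$. This is case 3, or case 2 if the action is zero.

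### The converse, and uniqueness of $A$

By (1), the product of an AH algebra and an A3C algebra is an A3C algebra. Together with Proposition 5, this covers cases 1 and 2.

In case 3, let $\rho:\mathfrak{aff}(A)\to\mathbb H$ be the unique $\mathbb H$-linear map with real part $\chi$. In the AH algebra $\mathfrak{aff}(A)\times\widehat{\mathfrak g}_0$, consider the $\mathbb H$-submodule
$$\mathfrak h=\{x+\rho(x)\xi_0:x\in\mathfrak{aff}(A)\}\oplus\mathfrak h_0,$$
where $\mathfrak g_0=\mathfrak v\oplus\mathfrak h_0$. Then $\mathfrak v\oplus\mathfrak h=\{x+\chi(x)\xi_0\}\oplus\mathfrak g_0$ is the required semidirect product. It satisfies (1), with $\psi$ extended by zero on the first summand of $\mathfrak h$.

The algebras of case 1 are not solvable and the others are, so case 1 corresponds exactly to $\delta\neq0$. In every case, $\mathfrak{aff}(A)$ is the radical of $\mathfrak g$ modulo the hypercentre of the radical. The algebra $A$ is isomorphic to the algebra of operators by which $\mathfrak{aff}(A)$ acts on its derived algebra. ∎

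**Example.** Case 3 cannot be omitted. Take $\mathfrak g_0=\mathfrak v\ltimes\mathbb H^2$ with both summands abelian and $\psi(x,y)=(0,x)$. Take $A=\mathbb C$ and any $\chi\neq0$. The resulting 15-dimensional algebra has hypercentre $\mathfrak g_0$. Inner derivations of $\mathfrak g_0$ act on $\mathbb H^2$ as $a\psi$ with $a$ imaginary, so $\psi$ is outer. Hence the hypercentre is not a direct factor, as it would be in case 2.

## 5. Proof of Theorem C

An invariant map $\omega:\mathbb H\times\mathbb H\to V$ satisfies $\omega(x,y)=\omega(1,\bar xy)$. So the invariant maps are exactly the maps $\beta(\operatorname{Im}\bar xy)$ with $\beta:\operatorname{Im}\mathbb H\to V$ linear.

Right multiplications by unit quaternions are $\mathbb H$-linear and act on $\operatorname{Im}\bar xy$ by arbitrary rotations. Hence the central extension of $\mathbb H$ by $\omega$ is isomorphic to $\mathfrak q_r\times\mathbb R^{\dim V-r}$, where $r=\operatorname{rank}\beta$. The isomorphism respects the left action of $\mathfrak{sp}(1)$.

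A nilpotent AH algebra of dimension 4 is abelian, since its centre is a nonzero submodule. One of dimension 8 therefore has the form $\mathbb He\oplus\mathbb Hf$, with $\mathbb Hf$ central and $[xe,ye]=\beta(\operatorname{Im}\bar xy)f$. It is isomorphic to some $\mathfrak q_r\times\mathbb R^{4-r}$, in agreement with [DF].

### Non-nilpotent algebras

In case 1 of Theorem A we have $\dim_{\mathbb C}A+p+\dim_{\mathbb H}\mathfrak n=2$. The six possible triples are
$$(0,0,2),\quad(0,1,1),\quad(0,2,0),\quad(1,0,1),\quad(1,1,0),\quad(2,0,0).$$
By the preceding remarks they give the six non-solvable entries, in the order listed.

Case 3 needs $A\ne0$ and a nonzero nilpotent $\mathbb H$-linear map $\psi$ on $\mathfrak h_0$. So it needs dimension at least 15.

In case 2 with $A\ne0$, either $\dim_{\mathbb C}A=2$ and $\mathfrak g_0=\mathbb R^3$, or $A=\mathbb C$ and $\dim\mathfrak g_0=7$. By [AD, Theorem 5.4], the nilpotent 7-dimensional A3C algebras are $\mathfrak q_r\times\mathbb R^{3-r}$ and $\mathfrak f\times\mathbb R$. This gives the seven solvable algebras.

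The twenty algebras are distinguished by solvability, by $A$, by the representation of a Levi factor on the radical, and by the hypercentre of the radical. For the last of these, it suffices to compare the dimensions of its derived algebra and of its centre.

### Nilpotent algebras

Here $\delta=0$. Define an alternating trilinear map on $\mathbb H$ by
$$C_\beta(x,y,w)=\sum_{\rm cyclic}\bar w\,\beta(\operatorname{Im}\bar xy).$$
We have $C_\beta(i,j,k)=c_\beta$ and
$$C_\beta(1,j,k)=-\beta(i)-k\beta(j)+j\beta(k)=-(ic_\beta+2\beta(i)),$$
and likewise after permuting $i,j,k$ cyclically. So the values of $C_\beta$ span $W_\beta$. In particular, $C_\beta=0$ forces $\beta=0$.

*Suppose $\psi=0$ and $Z=0$.* Then $\mathfrak v$ is central and $\mathfrak g/\mathfrak v$ is a nilpotent AH algebra of dimension 8. By invariance, in a suitable basis,
$$[xe,ye]=\beta(\operatorname{Im}\bar xy)f+\theta(\operatorname{Im}\bar xy),\quad[xe,yf]=\mu(\bar xy),\quad[xf,yf]=\nu(\operatorname{Im}\bar xy).$$
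If $\beta=0$, the Jacobi identity is automatic, and we get (N1). If $\beta\ne0$, the Jacobi identity on triples $(xe,ye,wf)$ is equivalent to $\nu=0$. On triples $(xe,ye,we)$ it is equivalent to $\mu\circ C_\beta=0$. On all other triples it is automatic. This gives (N2).

*Suppose $(\psi,Z)\ne(0,0)$.* As $\psi$ is nilpotent on $\mathbb H^2$, we have $\psi^2=0$. So $Z\in K$ by Lemma 1(a).

If $\psi=0$, put $f=Z$ and complete it to a basis $e,f$. If $\psi\neq0$, choose a basis with $\psi e=f$. Then $K\subset\mathbb Hf=\psi\mathfrak h$. If $K$ were zero, Lemma 1(e) would show that $f$ is central, a contradiction. So $K=\mathbb Hf$.

In both cases $\mathbb Hf$ is central and contains $Z$. The quotient $\mathfrak g/(\mathfrak v+\mathbb Hf)$ is a nilpotent AH algebra of dimension 4, so it is abelian. Hence
$$[xe,ye]=\beta(\operatorname{Im}\bar xy)f+\xi_{\gamma(\operatorname{Im}\bar xy)}$$
for a linear map $\gamma:\operatorname{Im}\mathbb H\to\operatorname{Im}\mathbb H$.

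If $Z\ne0$, then $\gamma=0$ by Lemma 1(b) and (d). If $Z=0$, then $\psi e=f$, and the Jacobi identity on $(xe,ye,we)$ reads $\sum_{\rm cyclic}\gamma(\operatorname{Im}\bar xy)w=0$. Conjugating gives $C_\gamma=0$, so again $\gamma=0$. This is (N3). Conversely, all brackets in (N3) are central, so the Jacobi identity holds.

*Uncountably many algebras occur.* In (N1) take $\mu=0$, $\theta=\operatorname{diag}(1,1,1)$ and $\nu=\operatorname{diag}(1,1,t)$ with $t\ge1$. Then $[\mathfrak g,\mathfrak g]=\mathfrak v$. For $\ell\in\mathfrak v^*$, the Pfaffian of $\ell\circ[\,,]$ on $\mathfrak g/\mathfrak v$ is, up to sign,
$$(\ell_1^2+\ell_2^2+\ell_3^2)(\ell_1^2+\ell_2^2+t^2\ell_3^2).$$
Up to scale and linear substitution, this polynomial is an invariant of $\mathfrak g$. Its two irreducible factors are determined up to order and scale. The ratio of the extreme eigenvalues of one factor relative to the other is $t^2$. So different values of $t$ give non-isomorphic algebras. ∎

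## 6. Proof of Theorem D

We use the convention of [AD], in which a Sasakian structure satisfies $\eta([X,Y])=-2g(X,\varphi Y)$. An abelian Sasakian structure is then the same as a decomposition $\mathfrak g_{\mathbb C}=\mathbb C\xi\oplus V\oplus\bar V$, with $\xi$ real, such that:

* $V$ is an abelian, $\operatorname{ad}_\xi$-stable subalgebra;
* the Hermitian form $\langle v,w\rangle=-i\eta([v,\bar w])$ on $V$ is positive definite, where $\eta$ is the $\xi$-coordinate.

Here $V$ is the $i$-eigenspace of $\varphi$.

Suppose first that $\xi$ is central. By [AD, §3.1], which rests on [ABD, Theorem 4.1], these algebras are exactly the central extensions of the Kähler products $\mathfrak{aff}(\mathbb R)^k\times\mathbb R^{2(n-k)}$ by $-2$ times the Kähler form. That form is exact on each factor $\mathfrak{aff}(\mathbb R)$, so the extension is $\mathfrak{aff}(\mathbb R)^k\times\mathfrak{heis}_{2(n-k)+1}$.

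From now on, write $\operatorname{ad}_\xi|_V=i\Lambda$ and assume $\Lambda\ne0$.

*Step 1: an algebra structure on $V$.* Let $R_wv$ be the $V$-component of $[\bar w,v]$. Then
$$[v,\bar w]=i\langle v,w\rangle\xi+\overline{R_vw}-R_wv. \tag{5}$$
Define a complex bilinear product on $V$ by $vu=L_vu$, where $L_v=R_v^*$. The automorphisms $\exp(t\operatorname{ad}_\xi)$ preserve all these data, so $\Lambda$ is a self-adjoint derivation of $V$.

As $V$ is abelian, the expression
$$[u,[v,\bar w]]=i\langle vu,w\rangle\xi+\overline{R_uR_vw}+\langle v,w\rangle\Lambda u-R_{R_vw}u$$
is symmetric in $u,v$. Its $\xi$-component shows that the product is commutative. Its $\bar V$-component shows that the $L_v$ commute, so the product is associative.

Pair the $V$-component with $z\in V$, and use $\langle R_{R_vw}u,z\rangle=\langle(R_zu)v,w\rangle$. Since $w$ is arbitrary, we get
$$(R_zu)v-\langle\Lambda u,z\rangle v=(R_zv)u-\langle\Lambda v,z\rangle u. \tag{6}$$

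*Step 2: $V$ is nilpotent, or local and unital.* Let $e$ be an idempotent. As $\Lambda$ is a derivation, $\Lambda e=0$. Suppose $ev=0$. Put $u=z=e$ in (6) and multiply by $e$. This gives $L_eL_e^*v=0$, so $v\perp eV$.

The decomposition of $V$ into local unital ideals and a nilpotent ideal is therefore orthogonal and $\Lambda$-stable. Suppose it has at least two nonzero summands. Take $u,z$ in any one summand and $v\ne0$ in another. Then $R_zu$ lies in the first summand and $R_zv=0$, so (6) gives $\langle\Lambda u,z\rangle=0$. Hence $\Lambda=0$, a contradiction.

*Step 3: $V$ is not nilpotent.* Suppose it is. Choose $z\neq0$ with $\Lambda z=\lambda z$ and $\lambda\ne0$. By (6) with $u=z$, the invertible operator $L_{R_zz}-\lambda|z|^2$ maps $V$ into $\mathbb Cz+zV$. So $V=\mathbb Cz+zV$.

If $z^2\ne0$, the same argument applies to the eigenvector $z^2$ and gives $V=V^2$, which is impossible. So $z^2=0$. Then $zV=z(\mathbb Cz+zV)=0$ and $V=\mathbb Cz$, contradicting $n\ge2$.

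*Step 4: the product.* Let $e$ be the unit of $V$ and $\mathfrak m$ its maximal ideal. The automorphisms $\exp(it\Lambda)$ preserve $\mathfrak m$, so $\Lambda$ does too. Putting $v=e$ in (6) gives
$$R_zu-\langle\Lambda u,z\rangle e=(R_ze)u. \tag{7}$$
Let $0\ne z\in\mathfrak m$. Multiply (7) by $z$ and take the trace in $u$. The right side contributes zero, because $zR_ze$ is nilpotent. Hence
$$\langle\Lambda z,z\rangle=\operatorname{tr}(L_zL_z^*)>0.$$
So $\mathfrak m=\Lambda\mathfrak m$, and this space is orthogonal to $e\in\ker\Lambda$.

It follows that $R_ze=0$, since $\langle R_ze,w\rangle=\langle e,zw\rangle=0$ for all $w$. Now (7) reads $R_zu=\langle u,\Lambda z\rangle e$. Taking adjoints gives $zw=\langle w,e\rangle\Lambda z$. Thus $\mathfrak m^2=0$, and $\Lambda$ acts on $\mathfrak m$ as the scalar $\lambda=|e|^{-2}$.

*Step 5: the Lie algebra.* Let $z,w\in\mathfrak m$. By (5), the nonzero brackets are, up to conjugation,
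$$[e,\bar e]=i\lambda^{-1}\xi+\bar e-e,\qquad[\bar e,z]=z,\qquad[z,\bar w]=\lambda\langle z,w\rangle[e,\bar e],\qquad[\xi,z]=i\lambda z. \tag{8}$$
So $n$ and $\lambda$ determine the structure. Introduce the real elements
$$T=e+\bar e,\qquad Q=\xi/\lambda,\qquad C=Q+i(e-\bar e).$$
In this basis (8) is equivalent to
$$[T,z]=z,\qquad[T,C]=2C,\qquad[Q,z]=iz,\qquad[z,\bar w]=i\lambda\langle z,w\rangle C,$$
with the remaining brackets zero up to conjugation. This is $\mathfrak d_n$.

Conversely, reversing the change of basis shows that (8) defines an abelian Sasakian structure on $\mathfrak d_n$ for each $\lambda>0$. The spectrum of $\operatorname{ad}_\xi$ distinguishes these structures.

Finally, $\mathfrak d_n$ is the only centreless algebra in the list, and the others are distinguished by $\dim\mathfrak g^\infty=k$. ∎
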